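# On the rank of adjacency matrices for random graphs with given degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a uniform random graph on $n$ vertices with an arbitrary degree sequence of maximum degree at most $(\frac12-\varepsilon)n$. We prove that, with probability tending to one, if $G$ has a spanning regular subgraph of degree at least $\log^{70}n$, then its adjacency matrix is invertible. The constant $\frac12$ is best possible. More generally, we bound the rank from below by a robust form of Hall's condition. For a class that includes power laws, we deduce a criterion in terms of the degrees alone which is necessary and sufficient up to a polylogarithmic factor. The proof counts null vectors modulo a small prime, using a system of independent switchings.

## 1. Introduction

Let $\mathbf d=(d_1,\dots,d_n)$ be the degree sequence of a simple graph, ordered so that
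$$1\le d_1\le\dots\le d_n=:\Delta .$$
Let $G$ be drawn uniformly from the simple graphs on $[n]$ with these degrees, and let $A$ be its adjacency matrix. We ask for which $\mathbf d$ the matrix $A$ is likely to be invertible and, more generally, how large its rank is. We first recall what is known for other models.

### 1.1. Background

For $S,B\subset[n]$ put $e(S,B)=\sum_{i\in S,j\in B}A_{ij}$. Deleting the rows outside $S$ and the columns outside $B$ shows that
$$\operatorname{rank}A\le 2n-|S|-|B|+e(S,B).\tag{1.1}$$
In particular, invertibility requires Hall's condition: there is no zero block $S\times B$ with $|S|+|B|>n$.

For Erdős–Rényi graphs this obstruction accounts for nearly all of the corank. Costello, Tao and Vu [3] proved invertibility in the dense case. Costello and Vu [4] showed that for edge probabilities between $(\frac12+\varepsilon)\frac{\log n}{n}$ and $\frac12$, the corank is typically the number of isolated vertices. For constant average degree $c\ne e$, Glasgow, Kwan, Sah and Sawhney [7] showed that the rank differs from the best bound (1.1) by an amount bounded in probability. See also [5] for the $k$-core.

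With prescribed degrees, most work has concerned Vu's conjecture [15] that random regular graphs of degree at least three are invertible. Cook [2] proved the directed analogue when $\min(d,n-d)\ge C\log^2n$. Fixed degrees were settled by Huang [10], Mészáros [12], and Nguyen and Wood [13]. For recent work on regular graphs, including dense ones, see [14, 17].

For irregular sequences of bounded average degree, Bordenave, Lelarge and Salez [1] and van der Hofstad, Müller and Zhu [9] found the rank up to $o(n)$, under a condition on the limiting degree distribution. Such estimates cannot establish invertibility. To our knowledge, the invertibility problem has remained open for general irregular sequences with growing degrees. Here Hall's condition may fail even when all degrees are large, and some edges may be forced by the degrees.

### 1.2. Main results and a conjecture

A *$D$-factor* is a spanning $D$-regular subgraph. Its existence is a robust form of Hall's condition.

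**Theorem 1.1 (Main result).** *Fix $\varepsilon\in(0,\frac12)$. If $\Delta\le(\frac12-\varepsilon)n$ and $D\ge\log^{70}n$, then*
$$\mathbb P\big(G\text{ has a $D$-factor and }\det A=0\big)=O_\varepsilon(D^{-1/34}).$$

**Remark 1.2 (The constant $\frac12$ is optimal).** Let $n$ be even. Take a $D$-regular bipartite graph with parts $X,Y$ of size $n/2$, add all edges inside $Y$, and join two vertices of $X$ to all of $Y$. Then $\Delta\le n/2+D+1$ and
$$\sum_{v\in Y}d_v-\sum_{v\in X}d_v=|Y|(|Y|-1).$$
So in every graph with these degrees, $Y$ is a clique, $X$ is independent, and the two special vertices have neighborhood $Y$. Every such graph is singular, and deleting the added edges leaves a $D$-factor.

Theorem 1.1 is a case of a lower bound on the rank. Write $e(k,l)=e([k],[l])$, and set
$$\tau_D(G)=\min_{0\le k,l\le n}\Big(2n-k-l+\frac{e(k,l)}D\Big).$$
By (1.1) we always have $\operatorname{rank}A\le\tau_1(G)$.

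**Theorem 1.3 (Rank).** *Fix $\varepsilon\in(0,\frac12)$. Let $\rho\in[\varepsilon n,n]$ be an integer, and suppose that $\Delta\le(\frac12-\varepsilon)\rho$ and $D\ge\log^{70}n$. Let $M$ be the adjacency matrix of $G$ or of its complement. Then*
$$\mathbb P\big(\tau_D(G)\ge\rho\text{ and }\operatorname{rank}M<\rho\big)=O_\varepsilon(D^{-1/34}).$$

A $D$-factor gives $e(k,l)\ge Dk-D(n-l)$, so $\tau_D(G)=n$. Thus Theorem 1.1 follows by taking $\rho=n$.

When the largest degrees carry a small part of the total, the hypothesis can be read off from $\mathbf d$. Let $m_k=d_1+\dots+d_k$ and $m=m_n$. As in Gao and Ohapkin [6], let $J$ be the sum of the $\Delta$ largest degrees. Define
$$h_\rho=\min_{\substack{k,l\in[n]\\ k+l>2n-\rho}}\ \frac{m_km_l}{m\,(k+l+\rho-2n)} .$$

**Theorem 1.4 (An explicit criterion).** *Fix $\varepsilon\in(0,1]$. Let $\rho\in[\varepsilon n,n]$ be an integer, and suppose that $J\le\varepsilon m/100$.*

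1. *We have $\mathbb P(\operatorname{rank}A\ge\rho)\le2h_\rho$.*
2. *If $h_\rho\ge\log^{71}n$, then $\mathbb P(\operatorname{rank}A\ge\rho)=1-O_\varepsilon(h_\rho^{-1/34})$.*

**Remark 1.5.** Since $kl\ge n(k+l-n)$, we have $h_n\ge d_1^2n/m$. So when $J\le m/100$, it suffices for invertibility that the square of the minimum degree exceed the average degree by a factor $\log^{71}n$. This covers power laws $d_i\asymp\delta\,(n/(n+1-i))^\alpha$ with fixed $\alpha\in(0,1)$, $\delta\ge\log^{72}n$ and $\Delta=o(n)$.

The square is needed. If $2n/3$ vertices have degree $\delta$ and the rest have degree $\Delta=o(n)$, then $h_n\le4\delta^2/\Delta$.

We have not optimized the exponents, and we expect that the logarithm in Theorem 1.1 can be removed.

**Conjecture 1.6.** *The probability in Theorem 1.1 tends to zero whenever $D\to\infty$.*

### 1.3. The general strategy

We count null vectors over a finite field, as in [10, 12], and expand the count in characters, as in Wood [16]. To obtain cancellation we condition on everything except the outcomes of many disjoint switchings. Switchings go back to McKay [11], and their use as independent signs in singularity problems is due to Cook [2].

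Two further ideas handle arbitrary degrees. First, a vertex tends to inherit the edges of vertices of smaller degree. This lets us compare the edge count between two arbitrary sets with one of the numbers $e(k,l)$. Second, we assign to each set a *height*, which records the longest initial segment from which it inherits edges. The heights of the level sets of a character control both its cancellation and the number of similar characters. The condition $\tau_D(G)\ge\rho$ is what makes the cancellation outweigh the count. No asymptotic enumeration of graphs is used.

### 1.4. Organization of the paper

Section 2 reduces Theorem 1.3 to two propositions on character sums. Section 3 develops the probabilistic tools. The two propositions are proved in Sections 4 and 5, and Theorem 1.4 is proved in Section 6.

### 1.5. Notation

We write $f\ll g$ and $g\gg f$ for $f=O(g)$. Implied constants, and the positive constants $c,C$, depend only on $\varepsilon$ and may change from line to line. We write $N(v)$ for the neighborhood of $v$, and $N[I]$ for the union of $I$ with the neighborhoods of its elements. Intervals consist of integers, $[0]=\emptyset$, and $a^+=\max(a,0)$.

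## 2. Outline of the proof

### 2.1. Preliminary reductions

Put $r=n-\rho$ and
$$\mathcal H=\{\tau_D(G)\ge\rho\}=\{e(k,l)\ge D(k+l-n-r)\text{ for all }k,l\}.$$
We may assume that $\mathcal H$ is nonempty. Taking $k=l=n$ gives $D\le n$, so we may also assume that $n$ is large. For $i=0,1,2$ let
$$n_i=\lceil n-\rho/2+2^{i-3}\varepsilon\rho\rceil,$$
and split the vertices into $L=[n_1]$, $R=(n_1,n_2]$ and $T=(n_2,n]$. Our hypotheses give
$$n_1-n_0,\quad |R|,\quad |T|-\Delta,\quad 2n_0-n-r\ \gg\ n.\tag{2.1}$$
On $\mathcal H$ we have $m_{n_0}=e(n_0,n)\ge D\rho/2$. Hence
$$d_v\gg D\qquad\text{for all }v\ge n_0.\tag{2.2}$$

The vector $s=M\mathbf 1$ and the number $\bar s=\mathbf 1^{\mathsf T}M\mathbf 1$ are deterministic, and $1\le s_1\bar s\le n^3$. So $s_1\bar s$ has $O(\log n)$ prime factors, and we can choose a prime $p\nmid s_1\bar s$ with
$$\tfrac12D^{1/17}\le p\le D^{1/17}.$$
Note that $\log^4n\le p\le n^{1/17}$.

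### 2.2. Counting null vectors modulo $p$

Let $\kappa$ be the corank of $M$ over $\mathbb F_p$, which is at least its real corank. Put $\widetilde M=M-ss^{\mathsf T}/\bar s$ over $\mathbb F_p$. This symmetric matrix annihilates $\mathbf 1$ and agrees with $M$ on the complementary subspace $s^\perp$, which contains $\ker M$. Its upper left $(n-1)\times(n-1)$ block therefore has corank $\kappa$.

Let $\Gamma=\mathbb F_p^2$. A *frequency* is an element $z=(x,y)\in\Gamma^n$, where $z_v=(x_v,y_v)$, such that $z_n=0$. By orthogonality of characters,
$$p^\kappa=p^{-(n-1)}\sum_z\chi_G(z),\qquad \chi_G(z)=\exp\big(2\pi\mathrm i\,y^{\mathsf T}\widetilde Mx/p\big).\tag{2.3}$$

Equip $\Gamma$ with the nondegenerate form $\langle(a,b),(a',b')\rangle=ab'+a'b$. The only nonzero self-orthogonal subspaces are the two coordinate axes, and each is its own orthogonal complement. Up to a fixed sign and a term independent of $G$,
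$$y^{\mathsf T}\widetilde Mx\quad\text{equals}\quad\sum_{ij\in E(G)}\langle z_i,z_j\rangle.\tag{2.4}$$

### 2.3. Structured and unstructured frequencies

For $0\le k,l\le n-1$, let $F(k,l)$ be the space of frequencies with $x$ supported on $[k]$ and $y$ supported on $[l]$. Call $(k,l)$ *sparse* if $e(k,l)<p^{16}$. The set $\mathcal S(G)$ of *structured* frequencies is the union of $F(k,l)$ over all sparse pairs.

In Section 3.2 we define an event $\mathcal G$ of probability $1-O(n^{-2})$ for which the following hold.

**Proposition 2.1 (Structured frequencies).** *If $G\in\mathcal G\cap\mathcal H$, then for every graph $G'$ with degree sequence $\mathbf d$, the sum $\sum_{z\in\mathcal S(G)}\chi_{G'}(z)$ is real and at most $Cp^{n+r-1}\log^2n$.*

**Proposition 2.2 (Unstructured frequencies).** *On an extension of the probability space there is a $\sigma$-algebra $\mathcal C$ such that $\varphi(z)=\mathbb E(\chi_G(z)\mid\mathcal C)$ satisfies*
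$$\mathbb E\Big[1_{\mathcal G\cap\mathcal H}\sum_{z\notin\mathcal S(G)}|\varphi(z)|\Big]\ll p^{n+r}e^{-cp^3}.$$

*Proof of Theorem 1.3.* Let $Y=\mathbb E(p^\kappa\mid\mathcal C)$. At each sample point, $\varphi$ is a convex combination of the functions $\chi_{G'}$. So on $\mathcal G\cap\mathcal H$, (2.3) and Proposition 2.1 give
$$Y\le Cp^r\log^2n+p^{-(n-1)}\sum_{z\notin\mathcal S(G)}|\varphi(z)|.$$
By Proposition 2.2 and Markov's inequality, the event $\mathcal E=\{Y\le2Cp^r\log^2n\}$ satisfies $\mathbb P(\mathcal H\setminus\mathcal E)\ll n^{-2}+pe^{-cp^3}$. Since $\mathcal E\in\mathcal C$,
$$\mathbb P(\mathcal E\cap\{\kappa>r\})\le p^{-r-1}\,\mathbb E(Y1_{\mathcal E})\ll\frac{\log^2n}{p}\ll D^{-1/34}.\qquad\square$$

## 3. Preliminaries

### 3.1. Shuffling pairs of vertices

The next lemma is an undirected form of the observation behind Cook's shuffling coupling [2]. Similar conditional laws are used in [14].

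Fix disjoint pairs of vertices $(v_t,u_t)$ with union $W$, and a set $\Omega\subset[n]\setminus W$. Let $\mathcal F$ be generated by the sums $A_{v_tw}+A_{u_tw}$ for $w\in\Omega$, and by all entries of $A$ other than those between $W$ and $\Omega$. Put
$$E_t=\{w\in\Omega:A_{v_tw}+A_{u_tw}=1\},\qquad a_t=|N(u_t)\cap E_t|.$$

**Lemma 3.1 (Shuffling).** *The sets $E_t$ and the numbers $a_t$ are $\mathcal F$-measurable. Given $\mathcal F$, the sets $N(u_t)\cap E_t$ are independent uniform $a_t$-subsets of $E_t$.*

*Consider an $\mathcal F$-measurable set of entries with columns in $\Omega$ that uses at most one row from each pair. Let $Z$ be the number of ones in this set, or the number of zeros, and let $\mu=\mathbb E(Z\mid\mathcal F)$. Then*
$$\mathbb P(Z\le\mu/2\mid\mathcal F)\le e^{-\mu/8}.$$
*In particular, $Z\ge\mu/2-40\log n$ with probability at least $1-n^{-10}$.*

*Proof.* The degree of $u_t$ and $\mathcal F$ determine $a_t$. Each choice of the subsets gives exactly one graph with degrees $\mathbf d$ consistent with $\mathcal F$, which proves the first assertion.

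Thus $Z$ is a nonnegative integer plus a sum of independent hypergeometric variables. By [8, Theorem 4], the Laplace transform of a hypergeometric variable is at most that of the binomial variable with the same sample size and mean. Chernoff's bound therefore applies. $\square$

We will often use that $d_u\ge d_v$ implies
$$|N(u)\setminus N[v]|\ge|N(v)\setminus N[u]|.\tag{3.1}$$

### 3.2. Avoidance properties

The bound on $\Delta$ is needed chiefly for the following lemma, which supplies the non-edges that switchings require.

**Lemma 3.2.** *Let $\mathcal G$ be the event that the following hold, for suitable constants $c,C$. Then $\mathbb P(\mathcal G)=1-O(n^{-2})$.*

*(a) For all $v$ and all $I\subset(L\cup R)\setminus\{v\}$ with $|I|\le4$, we have $|N(v)\setminus N[I]|\ge cd_v-C\log n$.*

*(b) For all $I\subset[n]$ with $|I|\le4$, we have $|R\setminus N[I]|\ge cn$.*

*(c) For all $v<u$ in $L$ and all $l$, if $d_u\le2d_v$ and $e(\{u\},[l])\ge\log^2n$, then $e(\{v\},[l])\ge c\,e(\{u\},[l])$.*

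*Proof.* We apply the last assertion of Lemma 3.1 at most $O(n^6)$ times, and work on the event that all these applications succeed.

(a) Fix $v$, a set $I'\subset(L\cup R)\setminus\{v\}$ of size at most three, and a further vertex $i\in(L\cup R)\setminus\{v\}$. Put $X=N(v)\setminus N[I']$. For each $u\in T\setminus\{v\}$, shuffle the single pair $(i,u)$ with $\Omega=[n]\setminus\{i,u\}$.

The set of $w\in X\cap\Omega$ not adjacent to both $i$ and $u$ is $\mathcal F$-measurable. By (3.1), each of its elements is a non-neighbor of $i$ with conditional probability at least $\frac12$. Hence
$$|X\setminus N[i]|\ge\tfrac14|X\setminus N(u)|-C\log n.$$
Since $|T|-\Delta\gg n$, averaging gives a vertex $u$ with $|X\setminus N(u)|\gg|X|$. Adding the elements of $I$ one at a time proves (a).

(b) Partition $R$ into blocks with sizes between $t$ and $2t$, where $t=\lceil C_1\log n\rceil$. Fix a block $R'$, a set $I'$ of size at most three, and $j\notin I'$. Put $X=R'\setminus N[I']$.

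Let $\sigma:R'\to T$ range over the $|T|$ cyclic shifts of a fixed injection. Shuffle those pairs $(v,\sigma v)$ that avoid $I'\cup\{j\}$, with $\Omega=[n]\setminus(W\cup I')$. Among these, let $X_\sigma$ consist of the $v\in X$ for which $a_v\ge|E_v|/3$ and $j$ is not adjacent to both $v$ and $\sigma v$. This set is $\mathcal F$-measurable, and each of its elements is a non-neighbor of $j$ with conditional probability at least $\frac13$. Hence
$$|X\setminus N[j]|\ge\tfrac16|X_\sigma|-C\log n.$$

By (a) and (2.2), $|N(\sigma v)\setminus N[v]|\gg D$. As $\Omega$ omits only $O(t)$ vertices, (3.1) shows that $a_v\ge|E_v|/3$ holds for every pair. Since $|T|-\Delta\gg n$, some shift then has $|X_\sigma|\ge c|X|-4$.

Thus $|X\setminus N[j]|\ge c|X|-C\log n$, with constants independent of $C_1$. Iterating with $C_1$ large gives $|R'\setminus N[I]|\gg|R'|$. Now sum over the blocks.

(c) Shuffle the pair $(v,u)$ with $\Omega=[n]\setminus\{v,u\}$. The hypotheses give $d_v\ge\frac12\log^2n$, so (a) gives $|N(v)\setminus N[u]|\gg d_v$. Also $|E_v|\le3d_v$. Each neighbor of $u$ in $\Omega$ is therefore adjacent to $v$ with conditional probability $\gg1$. Apply Lemma 3.1 to row $v$ and the columns $[l]\cap\Omega$. $\square$

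### 3.3. Inheriting edges from smaller degrees

For a positive integer $K$, say that $B\subset[n]$ *$K$-dominates* $[l]$ if
$$|B\cap[u,n]|\ge\frac{l-u+1}{K}\qquad\text{for all }u\in[l].$$

**Lemma 3.3 (Inheritance).** *Let $S,B$ be fixed sets such that $S$ $K$-dominates $[k]$ and $B$ $K'$-dominates $[l]$. For every $X>0$,*
$$\mathbb P\Big(e(k,l)\ge X,\ \ e(S,B)\le\frac{cX}{KK'}\Big)\ll n^2\exp\Big(-\frac{cX}{KK'}\Big).$$

*Proof.* Since $e$ is symmetric, the lemma follows from two applications of this bound: for any fixed set $Y$,
$$\mathbb P\big(e([k],Y)\ge X,\ e(S,Y)\le cX/K\big)\ll n^2e^{-cX/K}.\tag{3.2}$$
To prove it we may assume $X\ge2K$. List the elements of $S$ as $b_1>b_2>\cdots$. Domination gives $b_t\ge k-(t-1)K$ whenever the right side is positive.

We make some auxiliary random choices, independently of $G$. Choose $\theta\in\{0,\dots,K-1\}$ and $\eta\in\{0,1\}$ uniformly, and define
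$$\sigma\big(k-(t-1)K-\theta\big)=b_{t-\eta}$$
for all $t\ge1+\eta$ for which the argument is positive. Then $\sigma$ is injective and $\sigma v\ge v$. Each vertex lies in at most two of the pairs $(v,\sigma v)$ with $\sigma v\neq v$, and a fixed point of $\sigma$ lies in none.

Select each such pair independently with probability $\frac12$. Call a selected pair *active* if it meets no other selected pair. Shuffle the active pairs, with $\Omega=[n]\setminus W$. Let $Z$ be the number of $(v,y)$ such that $v$ is a fixed point or $(v,\sigma v)$ is active, $y\in Y\cap\Omega$, and $\sigma v$ is adjacent to $y$. Then $Z\le e(S,Y)$. Put $\mu=\mathbb E(Z\mid\mathcal F)$, with the auxiliary choices held fixed.

Fix a graph with $e([k],Y)\ge X$. We bound the average of $\mu$ over the auxiliary choices. Consider an edge $(v,y)\in[k]\times Y$. Except for at most $K$ such edges (those with $v>k-K$ and $y=b_1$), with probability at least $1/(2K)$ the vertex $\sigma v$ is defined and differs from $y$. Fix such a $\sigma$.

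If $\sigma v$ is adjacent to $y$, then $(v,y)$ contributes $1$ to $\mu$ with probability at least $2^{-7}$ over the selection.

Otherwise let $Q=N(\sigma v)\setminus N[v]$, which is nonempty by (3.1). When the pair is active and $y\in\Omega$, the contribution is
$$\frac{|Q\cap\Omega|}{|E_v|}\ge\frac{|Q\cap\Omega|}{2|Q|}.$$
For each $w\in Q$, with probability at least $2^{-7}$ the pair is active and both $y$ and $w$ lie in $\Omega$. So the mean contribution is at least $2^{-8}$.

The average of $\mu$ is therefore at least $2^{-10}X/K$. Since $\mu\le n^2$, we have $\mu\ge2^{-11}X/K$ with auxiliary probability $\gg n^{-2}$. On the other hand, for each auxiliary choice Lemma 3.1 gives
$$\mathbb P\big(\mu\ge2^{-11}X/K,\ Z\le2^{-12}X/K\big)\le\exp(-2^{-14}X/K).$$
Fubini's theorem now gives (3.2). $\square$

### 3.4. A system of independent switchings

Give each vertex a uniformly ordered list of its neighbors, and let $\omega$ denote $G$ together with these lists. Then $\omega$ is uniformly distributed.

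A *mark* is a tuple $(i,a,i',a')$ with $i\in L$, $a\in[d_i]$, $i'\in R$ and $a'\in[d_{i'}]$. Independently of $\omega$, place a Poisson process of *points* on the set of marks, where this mark has intensity
$$\frac q{|R|\,d_{i'}},\qquad q=\frac{|R|}{32000\,n}\gg1.$$

Let $j$ be entry $a$ in the list of $i$, and let $j'$ be entry $a'$ in the list of $i'$. The *footprint* of the mark is the set of unordered pairs $ij,\ i'j',\ ij',\ i'j$, omitting loops. Two marks *overlap* if their footprints share a pair. The mark is *switchable* if $i,j,i',j'$ are distinct and $ij',i'j$ are non-edges. A point is *free* if it is switchable and overlaps no other point.

To *flip* a free point, replace the edges $ij,i'j'$ by $ij',i'j$, changing the four list entries in place. A flip is an involution. It changes no point's footprint and no point's switchability, so it preserves the set of free points. Flips at different free points commute.

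Let $\mathcal C$ be generated by the Poisson process and the orbit of $\omega$ under the flips. Given $\mathcal C$, the free points are in independent uniform positions. A flip changes the sum in (2.4) by
$$\pm\langle z_i-z_{i'},\,z_j-z_{j'}\rangle.\tag{3.3}$$
Call a mark *useful* for $z$ if it is switchable and (3.3) is nonzero. Let $\lambda(z)$ be the total intensity of the useful marks. It is a function of $\omega$.

**Lemma 3.4.** *For every $z$ we have $\mathbb E\big(|\varphi(z)|\,\big|\,\omega\big)\ll\exp(-c\lambda(z)/p^2)$.*

*Proof.* If $\nu$ is the number of useful free points, then
$$|\varphi(z)|\le\cos(\pi/p)^\nu\le e^{-\nu/p^2}.$$
Fix $\omega$ and write $\lambda=\lambda(z)$. It suffices to show that $\nu\ge\lambda/4$ except with probability $O(e^{-c\lambda})$.

Fix an ordered pair $(u,v)$. The marks with $(i,j)=(u,v)$ have total intensity at most $q$, and those with $(i',j)=(u,v)$ have at most $qn/|R|$. Since $d_i\le d_{i'}$ for every mark, those with $(i,j')=(u,v)$ have at most $q$, and those with $(i',j')=(u,v)$ have at most $qn/|R|$. So the marks overlapping any given mark have total intensity at most $32qn/|R|=10^{-3}$.

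The number $\nu_0$ of useful points lies in $[\lambda/2,2\lambda]$ except with probability $O(e^{-c\lambda})$. Given such a value, reveal these independent points one at a time. Each overlaps an earlier one with conditional probability at most $2\cdot10^{-3}$. Let $\nu_1$ count those that do.

Next reveal the remaining points. The number $\nu_2$ of them that overlap a useful point is Poisson with mean at most $\lambda/500$. By Chernoff's bound, $\nu_1,\nu_2\le\lambda/40$ except with probability $O(e^{-c\lambda})$.

A new point overlaps at most four points that were previously free of overlaps. Hence $\nu\ge\nu_0-5\nu_1-4\nu_2\ge\lambda/4$. $\square$

## 4. Structured frequencies

Here we prove Proposition 2.1. The sum of $\chi_{G'}$ over $F(k,l)$ equals $p^{k+l-b}$, where $b$ is the rank of the corresponding block of $\widetilde M$. It is therefore positive. If $k,l\ge1$, then $b\ge1$, because $\widetilde M_{11}=-s_1^2/\bar s\ne0$.

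List the maximal sparse pairs of $G$ as $(k_t,l_t)$, with $k_t$ increasing and $l_t$ decreasing. For each $z$, the indices $t$ with $z\in F(k_t,l_t)$ form an interval. Thus
$$1_{\mathcal S(G)}=\sum_t1_{F(k_t,l_t)}-\sum_t1_{F(k_t,l_{t+1})}.$$
The sum in the proposition is therefore real, and at most
$$2p^{n-1}+2\sum_{\substack{1\le k\le l\\ (k,l)\text{ sparse}}}p^{k+l-1}.\tag{4.1}$$

On $\mathcal H$, every sparse pair has $k+l\le n+r$. Let $a=\lceil2\log n\rceil$. The pairs with $k+l\le n+r-a$ contribute $O(p^{n+r-1})$ to (4.1).

Consider any other sparse pair with $1\le k\le l$. Then $k\le(n+r)/2$, so $k+a\in L$ by (2.1). On $\mathcal H$ we have $e(k+a,l)\ge D\ge p^{17}$. Hence some $u\in(k,k+a]$ satisfies
$$e(\{u\},[l])\ge p^{17}/(2a),\qquad\text{whereas}\qquad e(\{k\},[l])<p^{16}.$$
Since $p\ge\log^4n$, Lemma 3.2(c) forces $d_{k+a}\ge d_u>2d_k$.

This doubling can occur for at most $\log_2n$ values of $k$ in each residue class modulo $a$. So there are $O(\log^2n)$ such values of $k$, and each contributes $O(p^{n+r-1})$ to (4.1). $\square$

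## 5. Unstructured frequencies

We now prove Proposition 2.2. Set $K=p^5$, and define the *weight* of a frequency by
$$\operatorname{wt}(z)=\mathbb E\big[1_{\mathcal G\cap\mathcal H}\,1_{\{z\notin\mathcal S(G)\}}\,|\varphi(z)|\big].$$
The *level sets* of $z$ are the $2p^2$ sets
$$V_g=\{v:z_v=g\},\qquad U_g=V_g\cap L\qquad(g\in\Gamma).$$
We say that $U_g$ and $V_g$ have *label* $g$.

### 5.1. Cancellation from four level sets

**Lemma 5.1.** *Suppose that $\langle g_1-g_2,g_1'-g_2'\rangle\ne0$. Suppose also that $U_{g_1},U_{g_2}$ both $K$-dominate $[k]$, and that $V_{g_1'},V_{g_2'}$ both $K'$-dominate $[l]$. Then for every $X>0$,*
$$\mathbb E\big[1_{\mathcal G}\,1_{\{e(k,l)\ge X\}}|\varphi(z)|\big]\ll n^2\exp\Big(-\frac{cX}{KK'p^2}\Big).$$

*Proof.* By Lemma 3.3 we may restrict to the event that each of the four disjoint blocks $U_{g_a}\times V_{g_b'}$ contains at least $X'=cX/(KK')$ ordered edges. By Lemma 3.4 it is then enough to show that $\lambda(z)\gg X'$ on $\mathcal G$.

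Form $\lceil X'\rceil$ disjoint quadruples of ordered edges, each with one edge $(i_{ab},j_{ab})$ from each block. Fix one quadruple. By Lemma 3.2(b), there are $\gg n$ vertices $i'\in R$ outside the closed neighborhoods of all four $j_{ab}$. For each of them, Lemma 3.2(a) and (2.2) give $\gg d_{i'}$ vertices $j'\in N(i')$ outside the closed neighborhoods of all four $i_{ab}$.

Each such $(i',j')$ forms a switchable mark with every edge of the quadruple. At least one of these four marks is useful, because
$$\sum_{a,b\in\{1,2\}}(-1)^{a+b}\langle g_a-z_{i'},\,g_b'-z_{j'}\rangle=\langle g_1-g_2,\,g_1'-g_2'\rangle\ne0.$$
So each quadruple contributes $\gg q\gg1$ to $\lambda(z)$. $\square$

### 5.2. Heights and types

The *height* of $B\subset[n]$ is the largest $h\in[0,n]$ such that $B$ $K$-dominates $[h]$. There is some $u\in[h+1]$ with
$$|B\cap[u,n]|<w/K,\qquad w:=h-u+2.$$
This follows from maximality if $h<n$, and $u=n+1$ works if $h=n$. Choose the largest such $u$. We call $[u,h]$ the *window* of $B$, the number $w$ its *width*, and the elements of $B\cap[u,n]$ its *strays*.

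Every element of $B$ that is not a stray is at most $h$. If $w\le K$ there are no strays, and then $h=\max B$, where $\max\emptyset=0$.

The *type* of $z$ is the list of pairs $(h,u)$ of its level sets. There are at most $(n+1)^{4p^2}=e^{o(p^3)}$ types. It therefore suffices to prove that
$$\sum_{z\text{ of a given type}}\operatorname{wt}(z)\ll p^{n+r}e^{-p^3/5}.\tag{5.1}$$

Fix a type. For $v\in[n]$, let $P_v$ be the affine span of the $g$ for which $U_g$ has height at least $v$. Define $Q_v$ in the same way from the sets $V_g$. These spaces may be empty. They decrease with $v$, and $P_v\subset Q_v$. For $i=1,2$ put
$$k_i=\#\{v:\dim P_v\ge i\},\qquad l_i=\#\{v:\dim Q_v\ge i\}.$$
Since $z_n=0$, we have $Q_n\subset\{0\}$, so all four numbers are less than $n$.

Call a pair $(k,l)$ with $k,l\ge1$ *effective* if the direction spaces of $P_k$ and $Q_l$ are not orthogonal. Lemma 5.1 applies to an effective pair with $K'=K$. Since $K^2p^2=p^{12}$ and $D\ge p^{17}$, the definition of $\mathcal H$ gives
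$$\operatorname{wt}(z)\le\exp\big(-p^3(k+l-n-r)^+\big).\tag{5.2}$$
If also $z\in F(k,l)\cup F(l,k)$, then $z\notin\mathcal S(G)$ implies $e(k,l)\ge p^{16}$. So $\operatorname{wt}(z)\le e^{-p^3}$ as well, and together these bounds give
$$p^{k+l}\operatorname{wt}(z)\le p^{n+r}e^{-p^3/2}\qquad\text{for }z\in F(k,l)\cup F(l,k).\tag{5.3}$$
This also holds for $k=0$, since such frequencies are always structured.

The pairs $(k_2,l_1)$ and $(k_1,l_2)$ are effective whenever their entries are positive. Hence
$$\operatorname{wt}(z)\le e^{-p^3\xi},\qquad\xi:=\big(\max(k_2+l_1,\,k_1+l_2)-n-r\big)^+.\tag{5.4}$$

**Lemma 5.2 (Counting within a type).**

*(a) Let $w$ be the largest width of a level set. The number of frequencies of the given type is at most*
$$\exp\big(O(w\log n/p^3)\big)\;p^{\,k_1+k_2+(l_1-n_1)^++(l_2-n_1)^+}.$$

*(b) Fix a nonempty subfamily $\mathcal A$ of the $2p^2$ level sets, and let $w$ be its largest width. Let $\Gamma_v\subset\Gamma$ contain the label of every member of $\mathcal A$ of height at least $v$. The number of frequencies of the given type with exactly $t$ vertices outside $\bigcup\mathcal A$ is at most*
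$$\beta\,(2np^2)^t\prod_v\max(1,|\Gamma_v|),$$
*where $\beta=1$ if $w\le K$, and $\beta=e^{-w/(2p^2)}$ otherwise.*

*Proof.* In both parts, the sets under consideration have at most $2p^2w/K=2w/p^3$ strays in total. Their positions and values can be chosen in $\exp(O(w\log n/p^3))$ ways, and there are none if $w\le K$.

In (a), every other vertex $v$ has $z_v\in P_v$ if $v\in L$, and $z_v\in Q_v$ otherwise. This gives the bound.

In (b), first choose the $t$ exceptional vertices and their values, in at most $(np^2)^t$ ways, and then the strays. Every remaining vertex has $z_v\in\Gamma_v$. This settles the case $w\le K$.

Suppose $w>K$, and let $g$ be the label of a widest member of $\mathcal A$. A remaining vertex $v$ in its window has $z_v\ne g$, although $g\in\Gamma_v$. This saves a factor $1-p^{-2}$ for each of at least $w-1-2w/p^3-t$ vertices. Since $\log n=o(p)$, the bound follows. $\square$

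### 5.3. Summing the weights

We prove (5.1) in three cases.

**Case 1: $l_1<n_1$.** Let $w$ be the largest width of a level set. Apply Lemma 5.2(b) to the family of all level sets, with $\Gamma_v=Q_v$ and $t=0$. It bounds the number of frequencies by $\beta p^{l_1+l_2}$.

If $w>K$, take the geometric mean of this bound and the one in Lemma 5.2(a). The number of frequencies is at most
$$p^{(k_1+k_2+l_1+l_2)/2}e^{-w/(5p^2)}\le p^{n+r+\xi}e^{-p^3/5}.$$
Now (5.4) gives (5.1).

If $w\le K$, then $Q_v$ is the linear span of $z_v,\dots,z_n$. So $z$ vanishes on $(l_1,n]$, which contains $n_1$, and $P_v=Q_v$ for $v\le n_1$. There are two possibilities.

- If $l_1=0$ or $Q_{l_1}$ is a coordinate axis, then $z\in F(l_2,l_1)\cup F(l_1,l_2)$. The pair $(l_2,l_1)$ is effective unless $l_2=0$.
- Otherwise $(l_1,l_1)$ is effective, and $z\in F(l_1,l_1)$.

As there are at most $p^{l_1+l_2}$ frequencies, (5.3) gives (5.1) in both situations.

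**Case 2: $l_1\ge n_1$ and $k_1<n_0$.** The exponential factor in Lemma 5.2(a) is $e^{o(n)}$. If $l_2\le n_1$, the exponent of $p$ there is at most
$$(k_2+l_1)-(n_1-n_0).$$
If $l_2>n_1$, it equals
$$(k_2+l_1)+(k_1+l_2)-2n_1.$$
By (2.1), both quantities are at most $n+r+2\xi-cn$. By (5.4) the total weight is at most $p^{n+r-cn}e^{o(n)}$. This suffices, since $p^3=o(n)$.

**Case 3: $l_1\ge n_1$ and $k_1\ge n_0$.** If $(n_0,n_0)$ is effective, then (5.2) and (2.1) bound each weight by $e^{-cp^3n}$. As there are at most $p^{2n}$ frequencies, (5.1) follows.

Otherwise $P_{n_0}=Q_{n_0}$ is a line $\Lambda$ parallel to a coordinate axis. Let $\mathcal A$ consist of all the sets $U_g$, together with the sets $V_g$ for $g\in\Lambda$. Let $w$ be its largest width. Take $\Gamma_v=P_v$ for $v\le n_0$, and $\Gamma_v=Q_v$ for $v>n_0$. These sets satisfy the hypothesis of Lemma 5.2(b), because $\Lambda\subset P_v$ for $v\le n_0$.

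The vertices outside $\bigcup\mathcal A$ are those $v>n_1$ with $z_v\notin\Lambda$. So the number of frequencies with exactly $t$ such vertices is at most
$$\beta\,(2np^2)^t\,p^{k_2+l_1}.\tag{5.5}$$

Suppose $t\ge1$. Some $g_1'\notin\Lambda$ is taken at $t/p^2$ or more vertices above $n_1$. Then $V_{g_1'}$ $K'$-dominates $[n_0]$, where $K'=\lceil Kn/t\rceil$. Choose distinct $g_1,g_2\in\Lambda$ such that $U_{g_1}$ and $U_{g_2}$ have height at least $n_0$, and put $g_2'=g_1$. The direction of $\Lambda$ is its own orthogonal complement, so $\langle g_1-g_2,g_1'-g_2'\rangle\ne0$.

On $\mathcal H$ we have $e(n_0,n_0)\gg Dn$. Lemma 5.1 therefore gives $\operatorname{wt}(z)\ll n^2e^{-cp^5t}$, and so $\operatorname{wt}(z)\le e^{-p^3t}$. With (5.4), this yields
$$\operatorname{wt}(z)\le e^{-p^3(\xi+t)/2}.$$
By (5.5), the frequencies with $t\ge1$ have total weight $O(p^{n+r}e^{-p^3/3})$.

If $t=0$ and $w>K$, then $\beta\le e^{-p^3/2}$, and (5.4) and (5.5) suffice.

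Finally, suppose $t=0$ and $w\le K$. The members of $\mathcal A$ have no strays, so $z_v\in\Gamma_v$ for all $v$. In particular $0\in Q_n\subset\Lambda$, and $\Lambda$ is an axis. We have $z_v\in\Lambda$ for $v>k_2$, and $z_v=0$ for $v>l_1$. Hence $z\in F(k_2,l_1)\cup F(l_1,k_2)$, and (5.3) and (5.5) give (5.1).

This proves Proposition 2.2 and completes the proof of Theorem 1.3. $\square$

## 6. The explicit criterion

We prove Theorem 1.4 by standard switching counts; compare [6, 11]. Note that $\Delta\le J$. Also $J\ge\Delta m/n$, so $\Delta\le\varepsilon n/100$. For any vertex $v$, at most $J$ ordered edges start in $N(v)$.

### 6.1. The upper bound

Given an edge $ab$, choose an ordered edge $(w,w')$ disjoint from it, with $w\notin N(a)$ and $w'\notin N(b)$. Replace $ab,ww'$ by $aw,bw'$. There are at least $m-2J-4\Delta\ge m/2$ choices, and each resulting graph arises in at most $d_ad_b$ ways. Hence
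$$\mathbb P(ab\in E(G))\le\frac{2d_ad_b}m,\qquad\mathbb E\,e(k,l)\le\frac{2m_km_l}m.$$
By (1.1), $\operatorname{rank}A\ge\rho$ implies $e(k,l)\ge k+l+\rho-2n$. Markov's inequality proves part 1.

### 6.2. The lower bound

Put $k_*=\lfloor n-\rho/3\rfloor$. Let $k\le\min(l,k_*)$, and suppose that $\mu=m_km_l/m\ge\log n$. Then
$$m-m_k\ge\varepsilon m/3,\qquad d_k\Delta\le m.$$
Call an edge *inner* if it has one end in $[k]$ and the other in $[l]$. Let $Y\le e(k,l)$ be the number of inner edges. We claim that for a small constant $c_0>0$,
$$\mathbb P(Y\le c_0\mu)\ll2^{-c_0\mu}.\tag{6.1}$$

Take a graph with $Y=y\le2c_0\mu$. Choose ordered non-inner edges $(a,u)$ and $(b,v)$, with $a\in[k]$ and $b\in[l]$ distinct and non-adjacent. The number of choices is at least
$$(m_k-2y)(m_l-2y)-m_kd_k-2yd_k\Delta\ \ge\ \tfrac12m_km_l.$$
Here we used $\mu\le m_k\le m_l$ and $d_k\le\sqrt m\le m_l/\sqrt\mu$.

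Next choose an ordered non-inner edge $(w,w')$ disjoint from $\{a,b,u,v\}$, with $w\notin N(u)$ and $w'\notin N(v)\cup[k]$. The number of choices is at least
$$\varepsilon m/3-2J-8\Delta-2y\ge\varepsilon m/6.$$

Replace $au,bv,ww'$ by $ab,uw,vw'$. Since $u\notin[l]$ and $v,w'\notin[k]$, the new graph has exactly $y+1$ inner edges. It arises in at most $2(y+1)m^2$ ways. Therefore
$$\mathbb P(Y=y)\le\frac{24(y+1)}{\varepsilon\mu}\,\mathbb P(Y=y+1)\le\tfrac12\mathbb P(Y=y+1),$$
provided $c_0$ is small and $n$ is large. Iterating proves (6.1).

Now suppose $h_\rho\ge\log^{71}n$. By (6.1) and a union bound, except with probability $O(n^22^{-c_0h_\rho})$ we have
$$e(k,l)\ge c_0h_\rho(k+l+\rho-2n)\qquad\text{whenever }\min(k,l)\le k_*.$$
On this event, all $k,l>k_*$ satisfy
$$e(k,l)\ge e(k_*,k_*)\ge\tfrac14c_0h_\rho\,\rho\ge\tfrac14c_0h_\rho(k+l+\rho-2n).$$
So $\tau_D(G)\ge\rho$ for $D=c_0h_\rho/4$, and $D\ge\log^{70}n$ when $n$ is large. Since $\Delta\le\rho/100$, Theorem 1.3 applies and proves part 2. $\square$
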